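\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}
\numberwithin{equation}{section}

\title{Directed paths and curves in fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fractal percolation the unit square is cut into $M^2$ subsquares, each of
them is deleted with probability $q$, and the procedure is repeated in those
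that remain. Let $L_n$ be the largest number of retained squares of level $n$
on an up-right path. Ganguly, Ginsburg and Jing proved that $L_n$ is smaller
than $M^n$ by a factor which is a power of $M^n$ up to an iterated logarithm in
the exponent. We prove that it is smaller by a true power:
$L_n\le M^{(1-cq^2)n}$.

We also prove that every nondegenerate continuum in the limit set has Hausdorff
dimension at least $1+cq^2$. The previous bound, for the box dimension of
crossings, was $1+cq^4/|\log q|^3$. Both of our estimates are sharp as $q\to0$,
up to the value of $c$.
\end{abstract}

\section{Introduction}

Fix an integer $M\ge2$ and $q\in(0,1)$. A {\bf square of level $k$} is a closed
square of the grid $M^{-k}\Z^2$. Declare each square of level $k\ge 1$ to be a
{\bf hole} with probability $q$, independently. A square is {\bf retained} if
it is not contained in a hole. Let $F_n$ be the union of the retained squares
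of level $n$ in $[0,1]^2$. The set $F=\bigcap_nF_n$ is Mandelbrot's fractal
percolation \cite{Ma}. A {\bf directed path} of level $n$ is a sequence of
squares of level $n$ in $[0,1]^2$, each of which is the right or the upper
neighbour of the preceding one. Define
\[
L_n=\max\{\text{number of retained squares of }\pi:\ \pi\text{ is a directed
path of level }n\}.
\]
We study the growth of $L_n$, and the related question of how straight a curve
inside $F$ can be.

Chayes, Chayes and Durrett \cite{CCD} proved that for small $q$ the set $F$
crosses the unit square with positive probability. In contrast with ordinary
percolation, there is never a directed crossing. This is due to Chayes
\cite{C1}; see also Chayes, Pemantle and Peres \cite{CPP}. Buczolich,
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and P\"oyht\"ari \cite{BJJKP} showed
that $F$ is purely unrectifiable, and obtained a similar statement for H\"older
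curves of exponent close to $1$. For the last passage time $L_n$, the best
estimate we know of is a recent theorem of Ganguly, Ginsburg and Jing
\cite{GGJ}. In terms of the side length $\ell=M^n$, their bound has the form
\[
L_n\le \ell\, e^{-\log \ell/\log\log \ell}.
\]
They describe the factor $\log\log\ell$ as spurious, which leaves open the
problem of proving a polynomial gap between $L_n$ and $\ell$.

In the undirected setting, Chayes \cite{C2} proved that crossings in $F$ have
dimension strictly greater than $1$. Orzechowski \cite{O} gave the bound
$1+cq^4/|\log q|^3$ for their lower box dimension. The survey \cite{KT} has more
on these results.

\bigskip

Our first theorem establishes the polynomial gap, with an explicit exponent.

\begin{mainthm}\label{T:LPP}
There is $c=c(M)>0$ such that for every $q\in(0,1)$, almost surely,
\[
L_n\le M^{(1-cq^2)n}\qquad\text{for all large }n.
\]
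The same bound holds for $\E L_n$.
\end{mainthm}

The main step of the proof concerns Lipschitz graphs, and has the following
consequence.

\begin{corollary}\label{C:Lip}
For $\Lambda\ge1$ there is $c=c(M,\Lambda)>0$ such that, almost surely, the
graph of every $\Lambda$-Lipschitz function meets $F$ in a set of upper box
dimension at most $1-cq^2$.
\end{corollary}

This does not extend to all rectifiable curves, since by Balka and Harangi
\cite{BH} every nondegenerate continuum meets some rectifiable curve in a set
of dimension $1$. The same step also improves the bound of \cite{O}.

\begin{mainthm}\label{T:dim}
There is $c=c(M)>0$ such that for every $q\in(0,1)$, almost surely, every
compact connected set $X\subset F$ with more than one point satisfies
\[
\dim_H X\ge1+cq^2.
\]
\end{mainthm}

A fixed row contains $((1-q)M)^n$ retained squares on average, so it loses an
exponent of order $q$. The optimal path does much better: the order $q^2$ is
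correct in both theorems.

\begin{mainthm}\label{T:sharp}
There are $q_0>0$ and $C<\infty$, depending only on $M$, such that for
$q\le q_0$ the following hold almost surely on the event $F\ne\emptyset$.
\begin{enumerate}\itemsep0pt
\item $L_n\ge M^{(1-Cq^2)n}$ for all large $n$.
\item $F$ contains a nonconstant curve of upper box dimension at most $1+Cq^2$.
\end{enumerate}
\end{mainthm}

Our method comes from the work of Angel, Balka and Peres \cite{ABP} on
increasing subsequences of random walks. They prove one probabilistic estimate
that is uniform over scales and locations. It forces a monotone set which is
dense at some scale to spend variation there, and the total variation available
is bounded. We follow this plan, with an estimate on holes in place of their
estimate on local times.

Here is the heuristic picture. A typical line meets a hole of side $r$ after
distance $r/q$. A curve that avoids these holes turns by angles of order $q$,
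and so spends about $q^2$ of its quadratic budget at each scale. The picture
fails along grid lines. There a curve can change sides at no cost and is
stopped only by pairs of holes, which suggests the smaller cost $q^4$. To
recover $q^2$ we charge nearly horizontal pieces to the total variation, as in
\cite{ABP}, through a convex function of the oscillation.

Several other ingredients are borrowed. That holes force a curve to bend is the
mechanism behind \cite{C2,BJJKP}. The quadratic budget is Jones's estimate on
$\beta$-numbers \cite{J}, and we add up the costs by the John--Nirenberg
argument. The passage from bending to Hausdorff dimension is in the manner of
Bishop and Jones \cite{BJ} and of Aizenman and Burchard \cite{AB}. The recursion
behind Theorem~\ref{T:sharp} is modelled on \cite{CCD}.

Section~\ref{s:lip} treats Lipschitz graphs, and Section~\ref{s:blocks} deduces
Theorems~\ref{T:LPP} and~\ref{T:dim}. Theorem~\ref{T:sharp} is proved in
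Section~\ref{s:sharp}, and Section~\ref{s:open} lists two questions.

\section{Upper bound for Lipschitz graphs}\label{s:lip}

Holes are defined in the whole plane. Let $G_n$ be the union of all retained
squares of level $n$, so that $F_n\subset G_n$. Note that $G_n$ misses the
interior of any union of holes of a common level $k\le n$. An {\bf interval of
generation $j$} is an interval $[iM^{-j},(i+1)M^{-j}]\subset[0,1]$ with
$i\in\Z$. In this section the letters $I$ and $J$ always denote such intervals.
We aim at the following estimate.

\begin{prop}\label{P:lip}
For $\Lambda\ge1$ there is $C_1=C_1(M,\Lambda)\ge1$ such that for all
$q\in(0,1)$ and $n\ge C_1/q^2$ the following holds with probability at least
$1-M^{-20n}$. For every $\Lambda$-Lipschitz $f\colon[0,1]\to[-3,3]$, the set
\[
E_f=\{x\in[0,1]:(x,f(x))\in G_{2n}\}
\]
meets at most $2M^n\exp(-q^2n/C_1)$ intervals of generation $n$.
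\end{prop}

Let $m$ be the least integer with $M^m\ge32M$. A constant $K=K(M)\ge M^m$ will
be chosen in Lemma~\ref{L:regular}. Define integers $u,v\geq 1$ and numbers
$a,\rho,\kappa$ by
\begin{gather*}
\frac K{Mq^2}<M^u\le\frac K{q^2},\qquad
\frac{5K}q\le M^v<\frac{5MK}q,\\
a=\frac{q^2}K,\qquad \rho=\frac{M^{-v}}{100},\qquad
\kappa=\frac a{25M\Lambda}.
\end{gather*}
Taking $C_1$ large, we may assume that
\begin{equation}\label{eq:n}
M^n\ge\max\{4M/a,\ 300\Lambda M^v\}.
\end{equation}

\subsection{A uniform estimate on holes}

We do not take a union bound over functions. We take it over the much smaller
set of data that describe a function near one point.

\begin{defn}
An {\bf address} consists of an interval of generation $2n$, with left endpoint
$x^*$, a number $y^*\in M^{-2n}\Z\cap[-3,3]$, and integers $t_0,\dots,t_{n-1}$
such that
\[
|t_0|\le\Lambda/\rho+1,\qquad\sum_{j=1}^{n-1}|t_j-t_{j-1}|\le(2M+1)n.
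\]
We write $I_j$ for the interval of generation $j$ that contains the given one.
\end{defn}

By \eqref{eq:n} there are at most $M^n$ choices of $t_0$, and there are at most
$2^{(2M+3)n}$ choices of the differences $t_j-t_{j-1}$. So the number of
addresses is at most $e^{C_0n}$, where $C_0$ depends only on $M$.

\begin{defn}
Fix an address and a level $1\le k\le2n$, and put $r=M^{-k}$. A row of squares
of level $k$ is {\bf close} if it meets $\R\times[y^*-5Mr,y^*+5Mr]$. The level
$k$ is {\bf regular} if the following hold for every $0\le j<n$, where all
holes are of level $k$.
\begin{itemize}\itemsep0pt
\item[(a)] If $k=j+u$, then for any two adjacent close rows there is a column
above $I_j$ in which both rows have a hole.
\item[(b)] If $M^{k-j}\ge K/q$, then every close row has a hole above every
$J\subset I_j$ of generation $j+m$.
\item[(c)] If $k=j+v$ and $|t_j|\ge200$, put
$\lambda_j(x)=y^*+t_j\rho(x-x^*)$. Then some hole above $I_j$ contains a point
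$(x_0,\lambda_j(x_0))$ with $\dist(\lambda_j(x_0),r\Z)\ge r/4$.
\end{itemize}
\end{defn}

\begin{lemma}\label{L:regular}
If $K=K(M)$ is large enough, then with probability at least $1-M^{-20n}$ every
address has at most $n/(2m+4)$ irregular levels.
\end{lemma}

\begin{proof}
Fix an address and a level $k$. There are at most $10M+2$ close rows. Hence (a)
fails with probability at most
\[
(10M+2)(1-q^2)^{M^u}\le(10M+2)e^{-K/M}.
\]
In (b) there are $M^{k-j-m}$ columns above $J$. Summing over $j$, we see that
(b) fails with probability at most
\[
(10M+2)M^m\sum_{i\ge0}\exp(-KM^{i-m}).
\]
In (c) the function $\lambda_j$ changes by $|t_j|r/100\ge2r$ over $I_j$. So
$\dist(\lambda_j,r\Z)\ge r/4$ on at least a third of $I_j$, and at least
$M^v/3$ squares would do as the required hole. Thus (c) fails with probability
at most $\exp(-qM^v/3)\le e^{-K}$.

Altogether, $k$ is irregular with probability at most $\eps(K)$, where
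$\eps(K)$ does not depend on $q$ or $\Lambda$ and tends to $0$ as $K\to\infty$.
For a fixed address these events are independent for different $k$. The
probability that the conclusion fails is therefore at most
$e^{C_0n}2^{2n}\eps(K)^{n/(2m+4)}$, which is below $M^{-20n}$ for large $K$.
\end{proof}

\subsection{The variation budget}

The next two lemmas are deterministic. Fix a $\Lambda$-Lipschitz function $f$
and write $E=E_f$, which is a closed set.

\begin{defn}
Let $s(I)$ be the slope of the affine function $f_I$ that agrees with $f$ at
the endpoints of $I$. Put $\osc I=\max_If-\min_If$ and
\[
\beta(I)=\frac{\max_I|f-f_I|}{|I|},\qquad\sigma(I)=\frac{\osc I}{|I|}.
\]
We call $I$ {\bf concentrated} if $\sigma(I)\ge a$ and $\sigma(J)\ge2\sigma(I)$
for some $J\subset I$ with $|J|=M^{-m}|I|$. We call $I$ {\bf porous} if it meets
$E$ and contains an open interval of length $\kappa|I|$ that misses $E$. The
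{\bf cost} of $I$ is
\[
w(I)=\big(\beta(I)/\rho\big)^2+\mathbf 1\{I\text{ is concentrated}\}
+\mathbf 1\{I\text{ is porous}\}.
\]
\end{defn}

\begin{lemma}\label{L:budget}
There is $C_2=C_2(M,\Lambda)$ such that for every $I'$
\[
\sum_{I\subset I'}w(I)|I|\le C_2q^{-2}|I'|.
\]
\end{lemma}

\begin{proof}
Each of $\rho^2$, $a$ and $\kappa$ is at least a constant multiple of $q^2$. We
bound the three parts of the cost in turn.

The first bound is due to Jones, and we include the proof. Let $d(J)$ be the
largest value of $|s(J')-s(J)|$ over the children $J'$ of $J$. The slopes form a
martingale bounded by $\Lambda$, so
$\sum_{J\subset I'}|J|d(J)^2\le M\Lambda^2|I'|$. Let $e_i(I)$ be the sum of
$|J|d(J)^2$ over those $J\subset I$ with $|J|=M^{-i}|I|$. Comparing successive
piecewise linear interpolations of $f$ gives
\[
\beta(I)\le\sum_{i\ge0}M^{-i}\max_{J\subset I,\ |J|=M^{-i}|I|}d(J)
\le\sum_{i\ge0}M^{-i/2}\big(e_i(I)/|I|\big)^{1/2}.
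\]
By the Cauchy--Schwarz inequality,
\[
\sum_{I\subset I'}\beta(I)^2|I|\le\Big(\sum_{i\ge0}M^{-i/2}\Big)^2M\Lambda^2|I'|
\le12M\Lambda^2|I'|.
\]

For the second part let $\phi(\sigma)=\sigma-a\log(1+\sigma/a)$. On
$[0,\infty)$ we have $\phi'\ge0$ and $0\le\phi(\sigma)\le\sigma$. Moreover,
\begin{equation}\label{eq:breg}
\phi(\sigma')-\phi(\sigma)-\phi'(\sigma)(\sigma'-\sigma)=a(y-1-\log y),
\qquad y=\frac{\sigma'+a}{\sigma+a}.
\end{equation}
This is nonnegative. If $\sigma\ge a$ and $\sigma'\ge2\sigma$, then $y\ge3/2$
and it is at least $a/11$. Put
\[
\Delta(I)=\sum_J|J|\phi(\sigma(J))-|I|\phi(\sigma(I)),
\]
where $J\subset I$ and $|J|=M^{-m}|I|$. Since $\sum_J\osc J\ge\osc I$, identity
\eqref{eq:breg} shows that $\Delta(I)\ge0$ for all $I$, and that
$\Delta(I)\ge aM^{-m}|I|/11$ if $I$ is concentrated. The sum of $\Delta(I)$ over
$I\subset I'$ telescopes along each residue class of generations modulo $m$, so
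it is at most $m\Lambda|I'|$. Hence the concentrated intervals in $I'$ have
total length at most $11mM^m\Lambda|I'|/a$.

Finally, let $I\subset I'$ be porous. Some component $U$ of $I'\setminus E$
satisfies $|U\cap I|\ge\kappa|I|$, and $I$ contains an endpoint of $U$ because
$I$ meets $E$. For a given $U$ there are at most four such $I$ in each
generation, and they all have $|I|\le|U|/\kappa$. Their total length is thus at
most $8|U|/\kappa$. Summing over $U$ gives $8|I'|/\kappa$.
\end{proof}

\begin{lemma}\label{L:JN}
Let $A=C_2q^{-2}$ and $W(x)=\sum_{I\ni x}w(I)$. Then
$\int_0^1e^{W/(2A)}\,dx\le2$.
\end{lemma}

\begin{proof}
For almost every $x$, the power $W(x)^l$ is at most $l!$ times the sum of
$w(J_1)\cdots w(J_l)$ over all chains $J_1\supset\dots\supset J_l\ni x$, with
repetitions allowed. Integrate and apply Lemma~\ref{L:budget} $l$ times,
beginning with the sum over $J_l$. This gives $\int W^l\le l!A^l$, and the
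exponential series yields the claim.
\end{proof}

\subsection{Retained points are expensive}

\begin{proof}[Proof of Proposition~\ref{P:lip}]
Assume the event of Lemma~\ref{L:regular} and fix $f$. Let $I_n$ be an interval
of generation $n$ containing a point $x\in E$, and let
$I_0\supset\dots\supset I_{n-1}$ be its ancestors. We claim that
\begin{equation}\label{eq:cost}
\sum_{j<n}w(I_j)\ge n/2.
\end{equation}
Given this, $W\ge n/2$ on $I_n$. By Lemma~\ref{L:JN} there are at most
$2M^ne^{-n/(4A)}$ such intervals $I_n$, and the proposition follows once
$C_1\ge4C_2$.

To prove \eqref{eq:cost} we may assume that
$\sum_{j<n}(\beta(I_j)/\rho)^2\le n$, and hence that
$\sum_{j<n}\beta(I_j)/\rho\le n$. Choose an interval of generation $2n$ in $I_n$
that contains $x$, choose $y^*$ within $M^{-2n}$ of $f(x)$, and put
$t_j=\lfloor s(I_j)/\rho\rfloor$. As
$|s(I_{j+1})-s(I_j)|\le2M\beta(I_j)$, these data form an address.

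Call $j<n$ {\bf free} if $w(I_j)<1$. Then $\beta(I_j)<\rho$, and $I_j$ is neither
concentrated nor porous. To each free $j$ we attach a level $k$ and show that
it is irregular. We write $r=M^{-k}$. In each case $k\le2n$ by \eqref{eq:n}.

\emph{Case 1: $\sigma(I_j)<a$.} Take $k=j+u$. Then $r\ge a|I_j|>\osc I_j$, so the
graph over $I_j$ lies in the interior of the union of two adjacent close rows.
If $k$ were regular, (a) would give an open interval of length
$r\ge\kappa|I_j|$ in $I_j\setminus E$. Then $I_j$ would be porous.

\emph{Case 2: $a\le\sigma(I_j)<q/K$.} Take $k$ with $4r\le\osc I_j<4Mr$. Then
$K/q\le M^{k-j}\le4M/a$. Since $I_j$ is not concentrated, each $J\subset I_j$ of
generation $j+m$ satisfies
\begin{equation}\label{eq:osc}
\osc J<2M^{-m}\osc I_j<r/4.
\end{equation}
At some point of $I_j$ the value of $f$ is the middle height of a row, and this
row is close. Let $J$ of generation $j+m$ contain that point. By \eqref{eq:osc}
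the graph over $J$ lies in the interior of the row. If $k$ were regular, (b)
would give an open interval of length $r\ge a|I_j|/(4M)\ge\kappa|I_j|$ in
$I_j\setminus E$, which is again impossible.

\emph{Case 3: $\sigma(I_j)\ge q/K$.} Take $k=j+v$, so that $\rho|I_j|=r/100$. We
have $\sigma\le|s|+2\beta$ and $q/K\ge500\rho$, and therefore $|t_j|\ge497$. By
\eqref{eq:n}, on $I_j$
\[
|f-\lambda_j|\le2\beta(I_j)|I_j|+\rho|I_j|+(\Lambda+1)M^{-2n}\le r/25.
\]
If $k$ were regular, take $x_0$ and the hole given by (c). The point
$(x_0,f(x_0))$ lies in this hole, at distance more than $r/5$ from its
horizontal sides. So the graph is in the interior of the hole over an open
interval of length $r/(5\Lambda)\ge\kappa|I_j|$, which is impossible.

A given level is attached to at most one $j$ in Case~1 and to at most one in
Case~3. If $j$ and $j'\ge j+m$ are both in Case~2, then \eqref{eq:osc} shows
that $j'$ receives a larger level than $j$. So each level is attached to at
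most $m+2$ free indices. By Lemma~\ref{L:regular} at most $n/2$ indices are
free, and \eqref{eq:cost} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Lip}]
Truncating $f$ to $[0,1]$ loses no point of the intersection. Over an interval
of generation $n$ the graph is covered by $\Lambda+2$ squares of level $n$. Now
apply Proposition~\ref{P:lip} and the Borel--Cantelli lemma.
\end{proof}

\section{Directed paths and continua}\label{s:blocks}

Directed paths and curves of bounded length are Lipschitz graphs only after a
small part is discarded. We therefore use Proposition~\ref{P:lip} on a block of
about $q^{-2}$ levels, and then iterate. The discarding is done by a standard
form of the maximal inequality.

\begin{lemma}\label{L:max}
Let $g$ be a nondecreasing function on a compact interval, with total increase
$V$, and let $\lambda>0$. Then $g$ is $\lambda$-Lipschitz outside a set of
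measure at most $5V/\lambda$.
\end{lemma}

\begin{proof}
Consider the closed intervals $[x,y]$ with $g(y)-g(x)>\lambda(y-x)$. By Vitali's
covering lemma, their union is covered by the fivefold enlargements of a
disjoint subfamily. That subfamily has total length at most $V/\lambda$.
\end{proof}

In this section we fix $\Lambda=10^6$, $n_0=\lceil6C_1/q^2\rceil$ and
$N=M^{2n_0}$. With $n=n_0$, the conclusion of Proposition~\ref{P:lip} implies
that $E_f$ has measure at most $2e^{-6}<1/100$ for every $f$, and it fails with
probability at most $N^{-10}$. Note that $N\ge125$, and that
$\log N\le C(M)q^{-2}$. A square of level $2n_0i$ is said to have {\bf depth}
$i$. We write $hQ$ for the square with the same centre as $Q$ and $h$ times its
side.

\begin{defn}
The square $Q=[0,1]^2$ is {\bf good} if
\begin{enumerate}\itemsep0pt
\item[(i)] $L_{2n_0}\le N/8$, and
\item[(ii)] every polygonal line in $G_{2n_0}\cap5Q$ from $Q$ to the boundary of
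$3Q$ has length at least $102^2$.
\end{enumerate}
A square of depth $i$ is good if the same holds after we ignore the holes of
level at most $2n_0i$ and rescale the square to $[0,1]^2$.
\end{defn}

\begin{lemma}\label{L:good}
A square is good with probability at least $1-6N^{-10}$.
\end{lemma}

\begin{proof}
Assume the conclusion of Proposition~\ref{P:lip} for graphs over $[0,1]$ and
over $[1,2]$, and for the images of these statements under symmetries of the
unit square that are used below. Six instances are needed in all.

For (i), join the centres of the squares of a directed path. Every retained
square of the path, except possibly the last one, contains the first half of
the step that leaves it. This half-step has length $1/(2N)$. Apart from their
endpoints, the horizontal half-steps lie on the graph of a nondecreasing
function $g\colon[0,1]\to[0,1]$. By Lemma~\ref{L:max}, $g$ agrees with a
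$\Lambda$-Lipschitz function $f\colon[0,1]\to[0,1]$ outside a set of measure
$5/\Lambda$. So the horizontal half-steps in retained squares have total length
at most $5/\Lambda+1/100$, and likewise the vertical ones. Hence
$L_{2n_0}\le1+4N(5/\Lambda+1/100)\le N/8$.

For (ii), suppose that a polygonal line as in the definition is shorter than
$102^2$. By symmetry we may assume that it ends on $\{2\}\times\R$. For
$x\in[1,2]$ let $g(x)$ be the arclength at its first visit to $\{x\}\times\R$,
and let $f(x)\in[-2,3]$ be the height of that visit. The function $g$ is
nondecreasing and $|f(x)-f(x')|\le|g(x)-g(x')|$. By Lemma~\ref{L:max}, $f$ is
$\Lambda$-Lipschitz on a set of measure at least $1/2$, and its graph lies in
$G_{2n_0}$. Extending $f$ from this set, we get a contradiction.
\end{proof}

A {\bf branch} of length $t$ is a sequence $Q_0=[0,1]^2,Q_1,\dots,Q_{t-1}$ in
which $Q_i$ has depth $i$ and $Q_{i+1}\subset5Q_i$.

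\begin{lemma}\label{L:branch}
With probability at least $1-N^{-2t}$, every branch of length $t$ has at least
$t/2$ good squares. Almost surely, this holds for all large $t$.
\end{lemma}

\begin{proof}
There are at most $(25N^2)^t$ branches. The squares of a branch are good
independently, since they use disjoint sets of levels. So the probability of
failure is at most $(25N^2)^t2^t(6N^{-10})^{t/2}\le(125N^{-3})^t\le N^{-2t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LPP}]
Assume the event of Lemma~\ref{L:branch} for $t$, and fix a directed path of
level $2n_0t$. Its retained squares are the leaves of a tree, whose vertices
are their ancestors of depths $0,\dots,t$. The children of a vertex $Q$ are
retained and lie on a directed path inside $Q$. So $Q$ has at most $2N$
children, and at most $N/8$ if it is good.

Descend from the root, choosing a child uniformly at each step. Every leaf is
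reached with probability at least $(2N)^{-t}16^{t/2}=(N/2)^{-t}$. Hence
$L_{2n_0t}\le(N/2)^t$. For $2n_0t\le n<2n_0(t+1)$ we obtain
\[
L_n\le2NL_{2n_0t}\le4NM^n2^{-n/(2n_0)}.
\]
As $n_0\le7C_1/q^2$, this proves the almost sure bound. The exceptional event
contributes at most $2M^nN^{-2t}\le2N$ to $\E L_n$, which proves the bound on the
mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
Assume that the event of Lemma~\ref{L:branch} holds for all large $t$, and let
$X$ be as in the theorem. Choose $t_0$ so that $X$ is not contained in $3Q$ for
any $Q$ of depth at least $t_0$. We build a tree of retained squares in
$[0,1]^2$ that meet $X$, starting from any such square of depth $t_0$.

Let $Q$ be a vertex of depth $i$. A component $X'$ of $X\cap3Q$ that meets $Q$
also meets the boundary of $3Q$. The retained squares of depth $i+1$ in
$[0,1]^2$ that meet $X'$ cover $X'$. Let $H$ be their number. Their union is
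connected, so it contains a polygonal line from $Q$ to the boundary of $3Q$ of
length at most $\sqrt2HN^{-i-1}$. This line lies in $5Q$. Therefore
$H\ge N/\sqrt2$, and $H\ge102^2N/\sqrt2$ if $Q$ is good. Sort these squares by
the residues modulo $6$ of their two grid coordinates, and let the largest
class be the children of $Q$. Then $Q$ has at least $N/51$ children, and at
least $102^2N/51$ if it is good.

All descendants of a vertex $Q$ lie in $5Q$, and the squares $5Q'$ are disjoint
for distinct children $Q'$ of $Q$. Hence distinct vertices of the same depth are
distinct squares. Give the root mass $1$ and divide the mass of each vertex
equally among its children. Every infinite ray of the tree converges to a point
of $X$, so we obtain a probability measure $\mu$ on $X$. The ancestors of the
root followed by a ray form a branch. Thus for large $t$ each vertex of depth
$t$ has mass at most
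\[
(N/51)^{-(t-t_0)}\,102^{-2(t/2-t_0)}=C(2N)^{-t},
\]
with $C$ independent of $t$. A set of diameter at most $N^{-t}$ meets $5Q$ for
boundedly many squares $Q$ of depth $t$, so its $\mu$-measure is
$O((2N)^{-t})$. The mass distribution principle gives
$\dim_HX\ge1+\log2/\log N\ge1+cq^2$.
\end{proof}

\section{Nearly straight curves}\label{s:sharp}

We now turn to Theorem~\ref{T:sharp}. Both parts come from one sequence of
curves, each obtained from the previous one by shallow detours.

\begin{prop}\label{P:curves}
There are $b=M^h\ge30000$ and $\eta>0$, depending only on $M$, with the
following property. Suppose that $R=\eta/q\ge10$, and let $k_0$ be the least
integer with $b^{k_0}\ge R$. With probability at least $1/2$ there are smooth
curves $\gamma_k\colon[0,1]\to F_{hk}$, $k\ge k_0$, such that $\gamma_{k_0}$ is
the segment from $(\frac14,\frac14)$ to $(\frac34,\frac34)$ and
\[
\sup|\gamma_{k+1}-\gamma_k|\le60b^{-k-1},\qquad
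\len(\gamma_{k+1})\le(1+R^{-2})\len(\gamma_k).
\]
\end{prop}

Fix a smooth $\psi\colon\R\to[0,60]$ that equals $60$ on $[-240,240]$, vanishes
outside an interval $[-D,D]$, and satisfies $|\psi'|,|\psi''|\le1/10$. Let $b$ be
a power of $M$ larger than $2D$ and $30000$. Put $r_k=b^{-k}$ and $\ell_k=Rr_k$.
For a unit vector $\tau$ define the norm
\[
\|z\|_{k,\tau}=\max\big\{|\langle z,\tau\rangle|/\ell_k,\
|\langle z,\tau^\perp\rangle|/r_k\big\}.
\]
Then $\|z\|_{k+1,\tau}=b\|z\|_{k,\tau}$ and $\|z\|_{k,\tau}\le|z|/r_k$. Expanding
$\tau'$ in the basis $\tau,\tau^\perp$ shows that
\begin{equation}\label{eq:norm}
\|z\|_{k,\tau'}\le(1+t)\|z\|_{k,\tau}\qquad\text{if }\angle(\tau,\tau')\le t/R.
\end{equation}

\begin{defn}
Fix $\lceil2\pi R\rceil$ equally spaced unit vectors. A {\bf frame of order $k$}
is a pair $e=(z,\tau)$, where $\tau$ is one of these vectors and
$z\in\ell_k\Z\tau+r_k\Z\tau^\perp$. Let $T_t(e)=\{y:\|y-z\|_{k,\tau}\le t\}$.

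The frame $e$ is {\bf near} a curve at a given parameter if the corresponding
point is in $T_1(e)$ and the tangent there makes an angle at most $1/R$ with
$\tau$. A {\bf child} of $e$ is a frame $(z',\tau')$ of order $k+1$ with
$z'\in T_4(e)$ and $\angle(\tau,\tau')\le4/R$. Two children $e',e''$ are
{\bf separated} if $T_7(e')\cap T_7(e'')=\emptyset$.

The frame $e$ is {\bf $0$-bad} if $T_5(e)$ meets a hole with side in
$(r_{k+1},r_k]$. It is {\bf $(d+1)$-bad} if it is $0$-bad or has two separated
$d$-bad children. It is {\bf bad} if it is $d$-bad for some $d$.
\end{defn}

For each $k$ and each parameter of a smooth curve, some frame of order $k$ is
near the curve there. A $d$-bad frame is $(d+1)$-bad, so a frame with two
separated bad children is bad.

\begin{lemma}\label{L:bad}
If $\eta$ is small enough, each frame of order $k\ge k_0$ is bad with
probability at most $C\eta$. Here $C$ and the threshold for $\eta$ depend only
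on $M$.
\end{lemma}

\begin{proof}
The set $T_5(e)$ meets $O(Rb^2)$ squares with side in $(r_{k+1},r_k]$. So $e$ is
$0$-bad with probability at most $\eta'=C'b^2\eta$. By \eqref{eq:norm}, $e$ has at
most $Z=17(41b)^2$ children, and $T_5(e')\subset T_5(e)$ for each child $e'$.
Hence whether $e$ is $d$-bad depends only on the squares of side at most $r_k$
that meet $T_5(e)$, and these lie in $T_7(e)$. It follows that separated
children are $d$-bad independently. If $4Z^2\eta'\le1$, induction on $d$ shows
that a frame is $d$-bad with probability at most
$\eta'+Z^2(2\eta')^2\le2\eta'$.
\end{proof}

Call a smooth curve {\bf $k$-admissible} if its curvature is at most
$1/(R\ell_k)$ and no bad frame of order $k$ is near it at any parameter.

\begin{lemma}\label{L:detour}
If $\gamma$ is $k$-admissible, then there is a $(k+1)$-admissible curve
$\tilde\gamma$ with $\sup|\tilde\gamma-\gamma|\le60r_{k+1}$ and
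$\len(\tilde\gamma)\le(1+R^{-2})\len(\gamma)$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arclength. Call $s$ {\bf obstructed}, with {\bf witness}
$e'=(z',\tau')$, if $e'$ is a bad frame of order $k+1$ such that
\[
\angle(\tau',\gamma'(s))\le2/R,\qquad\|z'-\gamma(s)\|_{k+1,\gamma'(s)}\le63.
\]
Choose a maximal family of obstructed parameters $s_i$ at mutual distances at
least $\ell_k$. Fix a witness $e_i$ for $s_i$, let $z_i$ be its centre, and put
$\tau_i=\gamma'(s_i)$. We abbreviate $\|\cdot\|_{k+1,\tau_i}$ to $\|\cdot\|_i$.

Suppose that $s$ is obstructed with witness $e'=(z',\tau')$, and that
$|s-s_i|\le\ell_k$. We claim that
\begin{equation}\label{eq:cluster}
\|z'-z_i\|_i\le50.
\end{equation}
The curvature bound gives $\angle(\gamma'(s),\tau_i)\le1/R$ and
$\|\gamma(s)-\gamma(s_i)\|_{k,\tau_i}\le1$. Let $e=(z,\tau)$ be a frame of order
$k$ near $\gamma$ at $s_i$. Then $\angle(\tau,\tau')\le4/R$, and by
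\eqref{eq:norm}
\[
\|z'-z\|_{k,\tau}\le3\cdot63/b+2+1\le4.
\]
So $e'$ is a child of $e$, and in the same way so is $e_i$. Since $e$ is not bad,
$T_7(e')$ meets $T_7(e_i)$. Now \eqref{eq:norm} gives
$\|z'-z_i\|_i\le4\cdot7+3\cdot7$, which proves \eqref{eq:cluster}.

Choose $\eps_i=\pm1$ with $\eps_i\langle z_i-\gamma(s_i),\tau_i^\perp\rangle\le0$,
and define
\[
\tilde\gamma(s)=\gamma(s)+\sum_i\eps_ir_{k+1}\,
\psi\Big(\frac{s-s_i}{\ell_{k+1}}\Big)\,\tau_i^\perp.
\]
The summands have disjoint supports, as $b>2D$. The first derivative of the sum
is at most $1/(10R)$, and the second is at most $1/(10R\ell_{k+1})$. On the
support of the $i$th summand we have
$|\langle\gamma',\tau_i^\perp\rangle|\le1/R$. Therefore
\[
\big||\tilde\gamma'|^2-1\big|\le R^{-2}/4,\qquad
\angle(\tilde\gamma',\gamma')\le1/R,\qquad
|\tilde\gamma''|\le\frac{1/b+1/10}{R\ell_{k+1}}.
\]
These give the required bounds on length and curvature.

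Suppose that a bad frame $e'=(z',\tau')$ of order $k+1$ is near $\tilde\gamma$ at
$s$. Then $\angle(\tau',\gamma'(s))\le2/R$ and
$\|z'-\gamma(s)\|_{k+1,\gamma'(s)}\le3+60$, so $s$ is obstructed with witness
$e'$. By maximality $|s-s_i|\le\ell_k$ for some $i$. From \eqref{eq:cluster} and
\eqref{eq:norm} we get
\begin{equation}\label{eq:54}
\|\tilde\gamma(s)-z_i\|_i\le4+50.
\end{equation}
Consequently $\|\gamma(s)-\gamma(s_i)\|_i\le60+54+63$. Since
$\langle\gamma',\tau_i\rangle\ge\cos(1/R)$ between $s_i$ and $s$, it follows that
$|s-s_i|\le240\ell_{k+1}$. So $\psi$ takes the value $60$ in the $i$th summand,
while
\[
|\langle\gamma(s)-\gamma(s_i),\tau_i^\perp\rangle|
\le\frac{(240\ell_{k+1})^2}{2R\ell_k}\le r_{k+1}.
\]
Hence $\eps_i\langle\tilde\gamma(s)-z_i,\tau_i^\perp\rangle\ge59r_{k+1}$, which
contradicts \eqref{eq:54}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:curves}]
We have $1/b<\ell_{k_0}\le1$. So only $O(b)$ frames of order $k_0$ are near the
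segment $\gamma_{k_0}$. Also, only $O(bR)$ squares of side in $(r_{k_0},1)$ come
within distance $r_{k_0}$ of it. By Lemma~\ref{L:bad}, if $\eta$ is small, then
with probability at least $1/2$ none of these frames is bad and none of these
squares is a hole. On this event $\gamma_{k_0}$ is $k_0$-admissible, and
Lemma~\ref{L:detour} yields the curves $\gamma_k$.

For $k_0\le j\le k$ we have $\sup|\gamma_k-\gamma_j|\le120r_{j+1}\le r_j$. So
every point of $\gamma_k$ lies in $T_2(e)$ for a frame $e$ of order $j$ that is
not bad, and hence in no hole with side in $(r_{j+1},r_j]$. Larger holes are
avoided by the choice of the event. As $\gamma_k$ stays in $(0,1)^2$, it lies in
$F_{hk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $q_0=\eta/10$. On the event $F\ne\emptyset$ the number of retained squares
tends to infinity, and each of them carries an independent copy of the process.
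It is therefore enough to prove each assertion with positive probability, if we
allow a slight increase of $C$.

On the event of Proposition~\ref{P:curves}, the curves $\gamma_k$ converge
uniformly to a nonconstant curve in $F$. It lies within $r_k$ of $\gamma_k$, so
it is covered by $O((1+R^{-2})^kb^k)$ squares of side $r_k$. Its upper box
dimension is thus at most $1+R^{-2}/\log b$. This proves the second assertion.

For the first, let $k=k_0+\lfloor R^2/1000\rfloor$ and $n=hk$. Parametrize
$\gamma=\gamma_k$ by arclength, and let $\xi=(1,1)/\sqrt2$. The length of $\gamma$
is at most $1.0011/\sqrt2$, and its endpoints are within $1/2000$ of those of
$\gamma_{k_0}$. So the nondecreasing function
$s-\langle\gamma(s),\xi\rangle$ has total increase at most $0.002$. By
Lemma~\ref{L:max} it is $\frac1{10}$-Lipschitz on a set $S$ of measure at least
$1/2$. For $s<s'$ in $S$ we have
\[
\langle\gamma(s')-\gamma(s),\xi\rangle\ge0.9(s'-s),\qquad
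|\gamma(s')-\gamma(s)|\le s'-s.
\]
Hence both coordinates of $\gamma$ increase by at least $(s'-s)/4$ from $s$ to
$s'$.

Call a family of squares of one level a {\bf chain} if it can be ordered so that
both grid coordinates strictly increase. A maximal $12r_k$-separated subset of
$S$ yields a chain of at least $M^n/50$ retained squares of level $n$. So the
longest such chain in $[0,1]^2$ has mean size $\mu\ge M^n/100>1$.

Take a longest chain, replace each of its squares by a longest chain of
retained subsquares $n$ levels further down, and repeat. After $t$ steps we have
a chain of retained squares of level $tn$, and it lies on a directed path. The
sizes of these chains form a Galton--Watson process with bounded offspring and
mean $\mu$. Hence $\liminf_t\mu^{-t}L_{tn}>0$ with positive probability. Also
$L_j\ge L_{tn}/(2M^n)$ for $(t-1)n<j\le tn$. On that event
\[
\liminf_{j\to\infty}\frac{\log L_j}{j\log M}\ge1-\frac{\log100}{n\log M}.
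\]
Since $n\ge R^2/1000=\eta^2/(1000q^2)$, the first assertion follows.
\end{proof}

\section{Open Questions}\label{s:open}

Our theorems determine two exponents up to constant factors as $q\to0$, and the
proofs make no attempt to optimize the constants.

\begin{question}
Let $\theta(q)$ be the value of $\limsup_n\log L_n/(n\log M)$ on the event
$F\ne\emptyset$, and let $\delta(q)$ be the infimum of the Hausdorff dimensions
of nondegenerate continua in $F$. Do $(1-\theta(q))/q^2$ and
$(\delta(q)-1)/q^2$ converge as $q\to0$?
\end{question}

In $\R^d$, a curve that follows an edge of the grid can choose among $2^{d-1}$
cubes. It is stopped only when all of them are holes, so our treatment of
nearly horizontal graphs does not carry over as it stands.

\begin{question}
Let $d\ge3$. What is the order, as $q\to0$, of $\delta(q)-1$ for fractal
percolation in $[0,1]^d$?
\end{question}

\begin{thebibliography}{99}\itemsep0pt

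\bibitem{AB} M.~Aizenman and A.~Burchard, H\"older regularity and dimension
bounds for random curves, \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{ABP} O.~Angel, R.~Balka and Y.~Peres, Increasing subsequences of random
walks, arXiv:1407.2860.

\bibitem{BH} R.~Balka and V.~Harangi, Intersection of continua and rectifiable
curves, \emph{Proc. Edinb. Math. Soc.} 57 (2014), 339--345.

\bibitem{BJ} C.~J. Bishop and P.~W. Jones, Wiggly sets and limit sets,
\emph{Ark. Mat.} 35 (1997), 201--224.

\bibitem{BJJKP} Z.~Buczolich, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, T.~Keleti
and T.~P\"oyht\"ari, Fractal percolation is unrectifiable, \emph{Adv. Math.} 390
(2021), arXiv:1910.11796.

\bibitem{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett, Connectivity properties of
Mandelbrot's percolation process, \emph{Probab. Theory Related Fields} 77
(1988), 307--324.

\bibitem{C1} L.~Chayes, On the absence of directed fractal percolation,
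\emph{J. Phys. A} 28 (1995), L295--L301.

\bibitem{C2} L.~Chayes, On the length of the shortest crossing in the
super-critical phase of Mandelbrot's percolation process, \emph{Stochastic
Process. Appl.} 61 (1996), 25--43.

\bibitem{CPP} L.~Chayes, R.~Pemantle and Y.~Peres, No directed fractal
percolation in zero area, \emph{J. Stat. Phys.} 88 (1997), 1353--1362.

\bibitem{GGJ} S.~Ganguly, V.~Ginsburg and K.~Jing, Directed fractal percolation
and non-Lipschitz variants, arXiv:2610.12366.

\bibitem{J} P.~W. Jones, Rectifiable sets and the traveling salesman problem,
\emph{Invent. Math.} 102 (1990), 1--15.

\bibitem{KT} I.~Kolossv\'ary and S.~Troscheit, Recent progress on fractal
percolation, arXiv:2508.08150.

\bibitem{Ma} B.~B. Mandelbrot, Intermittent turbulence in self-similar cascades:
divergence of high moments and dimension of the carrier, \emph{J. Fluid Mech.}
62 (1974), 331--358.

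\bibitem{O} M.~E. Orzechowski, A lower bound on the box-counting dimension of
crossings in fractal percolation, \emph{Stochastic Process. Appl.} 74 (1998),
53--65.

\end{thebibliography}

\end{document}
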